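\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Ques}[Theo]{Question}

\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp constants in Bohr's phenomenon]{Sharp constants in Bohr's phenomenon\\ on the Boolean cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the estimates of Defant, Masty{\l}o and P\'erez for the Boolean radii of classes of real functions on $\{\pm1\}^N$. For functions of degree at most $d$ the radius is $(\log 2+o(1))/\sqrt{d(2N-d)}$ as $d\to\infty$, uniformly in $N\ge d$. For functions with $|\E f|\le(1-\delta)\|f\|_\infty$ it is $(1+o(1))(2^{1/N}-1)/t$ as $\delta\to0$, uniformly in $N$, where $t$ solves an entropy equation. Both radii were known up to absolute factors. For homogeneous functions we improve the second-order estimates on both sides, by means of a Bohnenblust--Hille inequality with constant $m^{3/2+\eps}$ and of explicit polynomials that beat random signs by a factor $m^{1/4}$.
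\end{abstract}

\maketitle

\section{Introduction}

A theorem of Bohr \cite{Bohr} says that $\sum_k|c_k|3^{-k}\le\sup_{z\in\T}|\sum_kc_kz^k|$ for every complex polynomial, and that $1/3$ cannot be increased. Boas and Khavinson \cite{BK} considered the corresponding radius $K_N$ on the torus $\T^N$. Its order of magnitude was found in \cite{DFOOS}, and the step from the order to the exact asymptotics $K_N\sim\sqrt{(\log N)/N}$ was made in \cite{BPS}.

Defant, Masty{\l}o and P\'erez \cite{DMP} carried the problem over to the cube $\{\pm1\}^N$. We write $\sigma$ for the uniform measure on the cube, and expand a real function as $f(x)=\sum_{S\subset[N]}\widehat f(S)x^S$ with $x^S=\prod_{i\in S}x_i$. It has degree at most $d$ if only sets with $|S|\le d$ occur, and it is $m$-homogeneous if only sets with $|S|=m$ occur.

\begin{Defi}[\cite{DMP}]
For a class $\mathcal F$ of real functions on $\{\pm1\}^N$, the Boolean radius $\rho(\mathcal F)$ is the supremum of all $\rho\ge0$ such that
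\[
\sum_{S\subset[N]}|\widehat f(S)|\rho^{|S|}\le\|f\|_\infty,\qquad f\in\mathcal F .
\]
For a single function we write $\rho(f)$.
\end{Defi}

Constant functions impose no condition and will be ignored. The classes studied in \cite{DMP} are
\begin{enumerate}
\item[] $\B^N$: all functions;
\item[] $\B^N_{=m}$: the $m$-homogeneous functions, and their union $\B^N_{\rm hom}$;
\item[] $\B^N_{\le d}$: the functions of degree at most $d$;
\item[] $\B^N_\delta$: the functions with $|\E f|\le(1-\delta)\|f\|_\infty$.
\end{enumerate}
That paper shows that $\rho(\B^N)=2^{1/N}-1$ and gives two-sided estimates for the other classes. Our purpose is to sharpen each of these estimates.

Section \ref{sec:hom} concerns homogeneous functions. Define $\Gamma_{m,N}$ by
\begin{equation}\label{Gamma}
\rho(\B^N_{=m})=\Gamma_{m,N}^{-1/m}\,N^{\frac1{2m}}\binom Nm^{-\frac1{2m}} .
\end{equation}
Then \cite[Theorem 3.1]{DMP} reads $c\le\Gamma_{m,N}\le\sqrt m\,C^{\sqrt{m\log m}}$. The left side comes from random signs, and the right side from the Bohnenblust--Hille inequality of \cite{DMP2}. Pellegrino and Teixeira \cite{PT} have since shown that the Bohnenblust--Hille constants of the torus grow polynomially. On the cube this was done by Ivanisvili \cite{Iv} and by Slote, Tseng and Volberg \cite{STV}, whose constant $Cm^{2.943}$ yields $\Gamma_{m,N}\le Cm^{3.443}$. We prove in Theorem \ref{T:hom} that
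\[
c\,m^{1/4}\le\Gamma_{m,N}\le C_\eps\, m^{2+\eps},
\]
the left inequality for $N$ larger than a fixed power of $2m$. In particular, the bound given by random signs is not of the right order. We do not determine the correct power of $m$.

In Section \ref{sec:deg} we turn to $\B^N_{\le d}$. The preprint version of \cite{DMP} leaves the exponent of $N$ open. The journal version gives the order $(dN)^{-1/2}$ for $2\le d\le N$, as recorded in \cite[Section 4.4]{DGM}. Theorem \ref{T:deg} provides the exact asymptotics
\[
\rho(\B^N_{\le d})=\frac{\log2}{\sqrt{d(2N-d)}}\big(1+O(d^{-2/3})\big),
\]
uniformly in $N$. The main step is the inequality $\sum_i\widehat g(\{i\})^2\le d(2-d/N)(\E g)^2$ for nonnegative functions $g$ of degree at most $d$.

Section \ref{sec:bias} treats $\B^N_\delta$, whose radius is of order $(N\log(2/\delta))^{-1/2}$ by \cite[Theorem 5.1]{DMP}. Put
\begin{equation}\label{phi}
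\varphi(t)=\tfrac{1+t}2\log(1+t)+\tfrac{1-t}2\log(1-t)=\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)},\qquad |t|\le1 .
\end{equation}
For $2^{1-N}\le\delta\le1$ let $t\in(0,1]$ solve $N\varphi(t)=\log(2/\delta)$. Theorem \ref{T:bias} shows that
\[
\rho(\B^N_\delta)\ge\frac{2^{1/N}-1}{t},
\]
and that the ratio of the two sides tends to $1$ as $\delta\to0$, uniformly in $N$. Thus the formula for $\rho(\B^N)$ is the endpoint $t=1$ of a scale of asymptotically sharp inequalities. We also obtain the exact asymptotics for threshold functions with a large threshold (Corollary \ref{C:thr}).

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and a subscript indicates dependence on a parameter. We use the hypercontractive inequality and one of its consequences \cite[Chapter 9 and Theorem 9.22]{OD}:
\begin{gather}
\sum_S(q-1)^{|S|}\widehat f(S)^2\le\|f\|_q^2\qquad(1<q\le2),\label{hyp}\\
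\|f\|_2\le e^d\|f\|_1\qquad(\deg f\le d).\label{L1L2}
\end{gather}
The random restriction $R_pf$ is obtained by choosing a set $J$ that contains each coordinate independently with probability $p$, and giving independent uniform signs to the variables outside $J$. We regard it as a function on $\{\pm1\}^N$ that depends only on the variables in $J$. Note that $R_pR_{p'}f$ has the law of $R_{pp'}f$. Entropy, mutual information and relative entropy are denoted by $H$, $I$ and $D(\cdot\|\cdot)$; see \cite{CT}. Logarithms are natural.

\section{Case 1: Homogeneous functions}\label{sec:hom}

The radius of $\B^N_{=m}$ is encoded in the number $\Gamma_{m,N}$ of \eqref{Gamma}, which is the best constant in
\begin{equation}\label{Sidon}
\sum_{|S|=m}|\widehat f(S)|\le\Gamma_{m,N}\,N^{-\frac12}\binom Nm^{\frac12}\|f\|_\infty,\qquad f\in\B^N_{=m}.
\end{equation}

\begin{Theo}\label{T:hom}
{\rm(i)} For every $\eps>0$ and all $1\le m\le N$ we have $\Gamma_{m,N}\le C_\eps m^{2+\eps}$.

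{\rm(ii)} There is an absolute constant $A$ such that $\Gamma_{m,N}\ge c\,m^{1/4}$ whenever $N\ge(2m)^A$.
\end{Theo}

It is shown in \cite[Corollary 3.2]{DMP} that $N\rho(\B^N_{\rm hom})^2\sim\log N$. Our estimates control the remainder as follows.

\begin{Coro}\label{C:hom}
As $N\to\infty$,
\[
\log N-\big(\tfrac72+o(1)\big)\log\log N\le N\rho(\B^N_{\rm hom})^2\le\log N+O(1).
\]
\end{Coro}

With the constant $Cm^{2.943}$ of \cite{STV}, the same computation gives $6.386$ in place of $7/2$. With random signs it gives an additional term $\frac12\log\log N$ on the right. The polynomials constructed for (ii) satisfy the same bound on $\T^N$ as on the cube, so they also show that $NK_N^2\le\log N+O(1)$.

\subsection*{Lower bound for the radius}
Part (i) rests on the following inequality.

\begin{Theo}\label{T:BH}
For every $\eps>0$ and every $m$-homogeneous $f\colon\{\pm1\}^N\to\R$ with $m\ge1$,
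\[
\Big(\sum_{|S|=m}|\widehat f(S)|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\le C_\eps\,m^{\frac32+\eps}\|f\|_\infty .
\]
\end{Theo}

Unlike the main theorems of \cite{Iv,STV}, this requires homogeneity. From \cite{PT,Iv,STV} we borrow the idea of splitting the variables at random and applying hypercontractivity to all levels at once. Our splittings are very unbalanced, and an entropy argument lets us follow only one of the two parts. After many steps a fraction of about $1/m$ of the variables is left, and there homogeneity gives a further gain.

For $k\ge1$ put $q_k=2k/(k+1)$ and
\[
a_k(h)=\Big(\sum_{|S|=k}|\widehat h(S)|^{q_k}\Big)^{2/q_k}.
\]

\begin{Lemm}\label{L:restr}
Let $0<p<1$ and $j\ge2$. For $k\ge j$ put $P_{k,j}=\binom kjp^j(1-p)^{k-j}$ and
\[
\kappa(k,j)=\Big(\frac{j-1}{j+1}\Big)^{k-j}P_{k,j}^{\,1+1/j}\,e^{-|j-pk|/j}.
\]
Then every $h\colon\{\pm1\}^N\to\R$ satisfies $\E\,a_j(R_ph)\ge\sum_{k\ge j}\kappa(k,j)\,a_k(h)$.
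\end{Lemm}

\begin{proof}
Write $q=q_j$, so that $q-1=\frac{j-1}{j+1}$ and $2/q=1+1/j$. Fix the set $J$ of free coordinates. For $T\subset J$ with $|T|=j$ put
\[
Y_k(T,J)=\sum_{|S|=k,\ S\cap J=T}\widehat h(S)^2,\qquad X_k(J)=\Big(\sum_TY_k(T,J)^{q/2}\Big)^{2/q}.
\]
The coefficient of the restriction at $T$ is $h_T(x)=\sum_{U\subset J^c}\widehat h(T\cup U)x^U$. We apply in turn Jensen's inequality, \eqref{hyp}, and the reverse Minkowski inequality in $\ell_{q/2}$, and get
\[
\E_x\Big(\sum_T|h_T(x)|^q\Big)^{2/q}\ge\Big(\sum_T\|h_T\|_q^q\Big)^{2/q}\ge\sum_{k\ge j}(q-1)^{k-j}X_k(J).
\]
Let $\mu_p$ be the law of $J$. Fix $k$ with $a_k(h)>0$ and write $P=P_{k,j}$. It remains to prove
\begin{equation}\label{Blei}
\log\int X_k\,d\mu_p\ge\log a_k(h)+\Big(1+\frac1j\Big)\log P-\frac{|j-pk|}j .
\end{equation}

Let $S$ be a random $k$-set with law proportional to $|\widehat h(S)|^{q_k}$. Then
\begin{equation}\label{ak}
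\log a_k(h)=\E\log\widehat h(S)^2+\Big(1+\frac1k\Big)H(S).
\end{equation}
Take $J\sim\mu_p$ independent of $S$, and condition the pair on the event $|S\cap J|=j$. All expectations and entropies below refer to this conditioned law $\mathbb P$, and $T=S\cap J$. The event has probability $P$ for each value of $S$. Hence the law of $S$ is unchanged, and the new law $\mu'$ of $J$ satisfies
\begin{equation}\label{cost}
I(S;J)+D(\mu'\|\mu_p)=-\log P .
\end{equation}

For numbers $y_\omega\ge0$ and a random index $\omega$, Jensen's inequality gives $\log\sum y_\omega\ge\E\log y_\omega+H(\omega)$. We use this for the sums over $J$, over $T$ and over $S$, and then use \eqref{cost}:
\begin{align*}
\log\int X_k\,d\mu_p&\ge\E\log X_k(J)-D(\mu'\|\mu_p)\\
&\ge\E\log Y_k(T,J)+\big(1+\tfrac1j\big)H(T|J)-D(\mu'\|\mu_p)\\
&\ge\E\log\widehat h(S)^2+H(S|J)+\tfrac1jH(T|J)-D(\mu'\|\mu_p)\\
&=\E\log\widehat h(S)^2+H(S)+\tfrac1jH(T|J)+\log P .
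\end{align*}
In view of \eqref{ak}, inequality \eqref{Blei} follows from
\begin{equation}\label{Shearer}
H(T|J)\ge\frac jkH(S)-|j-pk|+\log P .
\end{equation}

To prove \eqref{Shearer} we adapt the usual proof of Shearer's inequality. Let $\xi_i=1_{\{i\in S\}}$, and consider the random variables
\[
\ell_i=-\log\mathbb P(\xi_i\,|\,\xi_1,\dots,\xi_{i-1}),\qquad
\ell_i'=-\log\mathbb P(\xi_i\,|\,\xi_1,\dots,\xi_{i-1},J).
\]
By the chain rule, and because conditioning reduces entropy, $H(T|J)\ge\E\sum_{i\in J}\ell'_i$. Each $\E[\ell_i-\ell_i'\,|\,J]$ is an average of relative entropies and so is nonnegative. Moreover $\sum_i\E[\ell_i-\ell_i']=I(S;J)\le-\log P$. Therefore
\[
H(T|J)\ge\E\sum_{i\in J}\ell_i+\log P .
\]
Now $\ell_i$ is a function of $S$, and $\sum_i\E\ell_i=H(S)$. Given $S$, the probability that $i\in J$ is $j/k$ for $i\in S$ and $p$ for $i\notin S$. Thus
\[
\E\sum_{i\in J}\ell_i=\frac jkH(S)+\Big(p-\frac jk\Big)\sum_i\E[(1-\xi_i)\ell_i].
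\]
Since $-(1-u)\log(1-u)\le u$ on $[0,1]$, the last sum lies between $0$ and $\sum_i\E\xi_i=k$. This proves \eqref{Shearer}.
\end{proof}

We shall iterate Lemma \ref{L:restr} down to level two, where the next estimate takes over.

\begin{Lemm}\label{L:two}
Let $f$ be $m$-homogeneous with $m\ge2$ and $\|f\|_\infty\le1$. Then for $0<p<1$,
\[
\E\,a_2(R_pf)\le Cm\big((pm\log m)^2+pm\big).
\]
\end{Lemm}

\begin{proof}
Write $\partial_if=\sum_{S\ni i}\widehat f(S)x^{S\setminus\{i\}}$. We need the inequality
\begin{equation}\label{Harris}
\sum_i|\partial_if(x)|\le Cm\log m,\qquad x\in\{\pm1\}^N,
\end{equation}
which goes back to Harris \cite{Ha} (see also \cite{FHKL}), and we recall its proof. Choose signs $y_i$ with $y_i\partial_if(x)\ge0$, and let $\phi(z)=f(x+zy)$, where $f$ is extended multilinearly. By homogeneity $|\phi(u)|\le(1+|u|)^m$ for real $u$. In each half-plane $\log|\phi|$ is at most its Poisson integral. So, with $Z$ a standard Cauchy variable and $|z|=r\le1/2$,
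\[
\log|\phi(z)|\le m\,\E\log(1+r+r|Z|)\le Cmr\log(1/r).
\]
Cauchy's estimate for $\phi'(0)$ with $r=1/(2m\log m)$ gives \eqref{Harris}.

The next step follows the second-level estimate of \cite{STV}. If $\deg u\le m$, then \eqref{hyp}, H\"older's inequality and \eqref{L1L2} give
\[
\Big(\sum_l\widehat u(\{l\})^2\Big)^{\frac12}\le\sqrt m\,\|u\|_{1+\frac1m}\le\sqrt m\,\|u\|_1^{\frac{m-1}{m+1}}\|u\|_2^{\frac2{m+1}}\le e^2\sqrt m\,\|u\|_1 .
\]
Littlewood's interpolation $\|\cdot\|_{4/3}\le\|\cdot\|_{\ell_1(\ell_2)}^{1/2}\|\cdot\|_{\ell_2(\ell_1)}^{1/2}$ and Minkowski's inequality show that the $\ell_{4/3}$-norm of a symmetric matrix is at most the sum of the $\ell_2$-norms of its rows. Hence every $h$ of degree at most $m$ satisfies
\[
a_2(h)^{1/2}\le\sum_i\Big(\sum_{l\ne i}\widehat h(\{i,l\})^2\Big)^{\frac12}\le e^2\sqrt m\sum_i\|\partial_ih\|_1 .
\]
We apply this to $h=R_pf$ and use Jensen's inequality. With $x$ uniform and independent of $J$,
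\begin{align*}
\E\,a_2(R_pf)&\le e^4m\,\E\Big(\sum_{i\in J}|\partial_if(x)|\Big)^2\\
&\le e^4m\Big(p^2\,\E\Big(\sum_i|\partial_if|\Big)^2+p\sum_i\|\partial_if\|_2^2\Big).
\end{align*}
The claim follows from \eqref{Harris} and $\sum_i\|\partial_if\|_2^2=m\|f\|_2^2\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BH}]
The case $m=1$ is trivial, so let $m\ge2$ and $\|f\|_\infty\le1$. Fix $p<1$ so close to $1$ that $e^{-2(1-p)/p}>p^{2+\eps}$, and let $I_k$ be the set of integers $j$ with $|j-pk|\le k^{2/3}$. As $k\to\infty$ we have $\sum_{j\in I_k}P_{k,j}\to1$ by Chebyshev's inequality. Uniformly in $j\in I_k$,
\[
\Big(\frac{j-1}{j+1}\Big)^{k-j}\to e^{-2(1-p)/p},\qquad P_{k,j}^{1/j}\to1,\qquad\frac{|j-pk|}j\to0,
\]
the second limit by Stirling's formula. So there is $k_0\ge2$ such that
\begin{equation}\label{step}
I_k\subset[2,k]\quad\text{and}\quad\sum_{j\in I_k}\kappa(k,j)\ge p^{2+\eps}\qquad(k\ge k_0).
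\end{equation}

Put $m_r=p^rm$ and $B=2/(p^{2/3}-p)$. Let $\Lambda_r$ be the set of integers $k$ with $|k-m_r|\le Bm_r^{2/3}$. Choose $M\ge1$, depending only on $\eps$, such that $\Lambda_r\subset[k_0,2m_r]$ whenever $m_r\ge M$. For such $r$, if $k\in\Lambda_r$ and $j\in I_k$, then
\[
|j-m_{r+1}|\le(2+pB)\,m_r^{2/3}=Bm_{r+1}^{2/3},
\]
that is, $I_k\subset\Lambda_{r+1}$. By Lemma \ref{L:restr} and \eqref{step}, the numbers $W_r=\sum_{k\in\Lambda_r}\E\,a_k(R_{p^r}f)$ satisfy $W_{r+1}\ge p^{2+\eps}W_r$ as long as $m_{r+1}\ge M$.

Suppose that $m\ge M$, and let $r$ be the last index with $m_r\ge M$. Then $p^r\ge1/m$, so $W_r\ge m^{-2-\eps}a_m(f)$. Also $\Lambda_r\subset[2,2M/p]$ and $p^{r+1}m<M$. We apply Lemma \ref{L:restr} once more, with $j=2$, and then Lemma \ref{L:two}:
\[
c_\eps\,m^{-2-\eps}a_m(f)\le\E\,a_2(R_{p^{r+1}}f)\le C_\eps\,m\log^2m .
\]
Hence $a_m(f)\le C_\eps m^{3+2\eps}$, as required. If $m<M$, the same two lemmas give $\kappa(m,2)a_m(f)\le\E\,a_2(R_pf)\le C_\eps$ directly.
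\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hom}{\rm(i)}]
H\"older's inequality and Theorem \ref{T:BH} give
\begin{equation}\label{Holder}
\sum_{|S|=m}|\widehat f(S)|\le C_\eps m^{\frac32+\eps}\binom Nm^{\frac12-\frac1{2m}}\|f\|_\infty ,
\end{equation}
and $\binom Nm^{-1/(2m)}\le\sqrt{m/N}$.
\end{proof}

\subsection*{Upper bound for the radius}
Like the original examples of Bohnenblust and Hille \cite{BH}, our polynomials are entries of products of matrices. We want almost all $m$-sets to appear, with coefficients of equal size. For this we need a Toeplitz matrix of norm close to $1$ whose entries decay geometrically. It is obtained by stationary phase, a familiar device in the theory of flat polynomials \cite{Ka}.

\begin{Lemm}\label{L:chirp}
Let $0<\eta<1/4$ and $\Delta\ge1$. There is a finitely supported complex sequence $(b_n)_{n\ge1}$ such that
\[
|b_n|^2=\Delta^{-1}e^{-n/\Delta}\quad\text{whenever}\quad2\eta\le e^{-n/\Delta}\le1-2\eta,
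\]
and $\sup_{z\in\T}|\sum_nb_nz^n|\le1+\eta^{-C}/\Delta$.
\end{Lemm}

\begin{proof}
Take a smooth $\chi\colon\R\to[0,1]$, supported in $[\eta,1-\eta]$ and equal to $1$ on $[2\eta,1-2\eta]$, with $|\chi^{(k)}|\le C\eta^{-k}$ for $k\le4$. For real $u$ put
\[
b(u)=\sqrt{v/\Delta}\;\chi(v)\,e^{-2\pi i\Delta v},\qquad v=e^{-u/\Delta},
\]
and let $b_n=b(n)$. The function $b$ is smooth with compact support in $(0,\infty)$. By Poisson summation $\sum_nb_ne^{-2\pi in\xi}=\sum_{k\in\mathbb Z}G(\xi+k)$, where
\[
G(\xi)=\int_\R b(u)e^{-2\pi iu\xi}du=\sqrt\Delta\int_0^\infty v^{-\frac12}\chi(v)\,e^{2\pi i\Delta(\xi\log v-v)}dv .
\]

If $\xi\notin[\eta/2,1-\eta/2]$, then $|\xi/v-1|\ge\eta(1+|\xi|)/6$ on the support of $\chi$. Two integrations by parts give $|G(\xi)|\le\eta^{-C}\Delta^{-3/2}(1+|\xi|)^{-2}$.

If $\xi\in[\eta/2,1-\eta/2]$, put $v=\xi y$ and $\lambda=\Delta\xi\ge\eta\Delta/2$. Then
\[
|G(\xi)|=\sqrt\lambda\,\Big|\int_0^\infty\gamma(y)e^{2\pi i\lambda(\log y-y)}dy\Big|,\qquad\gamma(y)=y^{-\frac12}\chi(\xi y).
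\]
Here $\gamma$ is supported in $[\eta,2/\eta]$ and $\|\gamma\|_{C^4}\le\eta^{-C}$. With a fixed cutoff write $\gamma=\gamma_0+\gamma_1$, where $\gamma_0$ is supported in $[1/2,2]$ and $\gamma_1$ vanishes on $[3/4,3/2]$. The phase $\log y-y$ has its only critical point at $y=1$, with second derivative $-1$. By the stationary phase theorem \cite[Theorem 7.7.5]{Ho}, $\gamma_0$ contributes at most $|\gamma(1)|\lambda^{-1/2}+C\|\gamma_0\|_{C^4}\lambda^{-3/2}$ to the integral. On the support of $\gamma_1$ we have $|1/y-1|\ge1/3$, so two integrations by parts bound its contribution by $\eta^{-C}\lambda^{-2}$. Hence $|G(\xi)|\le1+\eta^{-C}/\Delta$.

At most one of the points $\xi+k$ falls under the second case, and summation over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hom}{\rm(ii)}]
Apply Lemma \ref{L:chirp} with $\Delta=N/m$ and $\eta=1/(20(m+1))$. Let $V$ be convolution with $(b_n)$ on $\ell_2(\mathbb Z)$. If $A$ is large enough, then $\|V\|\le1+1/m$ and $N\ge m^2$. Define
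\[
Q(x)=\sum_{1\le i_1<\dots<i_m\le N}b_{i_1}b_{i_2-i_1}\cdots b_{i_m-i_{m-1}}b_{N+1-i_m}\,x_{i_1}\cdots x_{i_m}.
\]
Let $X$ be the diagonal operator with entries $x_i$ for $i\in[N]$ and $0$ elsewhere. Then $Q(x)$ is the $(N+1,0)$ entry of $(VX)^mV$, so $\|Q\|_\infty\le(1+1/m)^{m+1}\le4$.

For a uniformly random $m$-set, the $m+1$ gaps $i_1,i_2-i_1,\dots,N+1-i_m$ are identically distributed. For $u\ge0$ we have $\mathbb P(i_1\le u)\le u/\Delta$ and
\[
\mathbb P(i_1>u)\le(1-\lfloor u\rfloor/N)_+^m\le e^{1-u/\Delta}.
\]
So a given gap $n$ violates $2\eta\le e^{-n/\Delta}\le1-2\eta$ with probability at most $4\eta+2e\eta\le10\eta$. For at least half of all $m$-sets $S$ no gap violates it. Since the gaps add up to $N+1$, these sets satisfy
\[
|\widehat Q(S)|^2=\Delta^{-m-1}e^{-(N+1)/\Delta}\ge\Big(\frac m{eN}\Big)^{m+1}.
\]
As $N\ge m^2$, Stirling's formula gives
\begin{equation}\label{binom}
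\binom Nm\ge\frac{N^m}{2\,m!}\ge\frac c{\sqrt m}\Big(\frac{eN}m\Big)^m .
\end{equation}
Consequently
\[
\sum_S|\widehat Q(S)|\ge\frac12\binom Nm\Big(\frac m{eN}\Big)^{\frac{m+1}2}\ge c\,m^{\frac14}N^{-\frac12}\binom Nm^{\frac12}.
\]
The real or the imaginary part of $Q$ carries half of this sum, and we insert it in \eqref{Sidon}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:hom}]
Write $\rho_m=\rho(\B^N_{=m})$, so that $\rho(\B^N_{\rm hom})=\min_m\rho_m$. For $m=\lceil\log N\rceil$ and $N$ large, Theorem \ref{T:hom}(ii) and \eqref{binom} give
\[
N\rho_m^2\le\frac me(CN)^{1/m}\le mC^{1/m}=\log N+O(1).
\]
For every $m$ we have $\binom Nm\le N^m/m!$ and $(m!)^{1-1/m}\ge m^{-1/2}(m/e)^m$. So \eqref{Holder} gives
\[
N\rho_m^2\ge\frac me\big(c_\eps Nm^{-\frac72-2\eps}\big)^{1/m}.
\]
If $m>6\log N$ and $N$ is large, this is at least $m/(2e)\ge\log N$. If $m\le6\log N$, the inequality $e^{u-1}\ge u$ shows that it is at least
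\[
\log\big(c_\eps Nm^{-\frac72-2\eps}\big)\ge\log N-\big(\tfrac72+2\eps\big)\log\log N-C_\eps .\qedhere
\]
\end{proof}

\begin{Ques}
Is $\Gamma_{m,N}\le Cm^{1/4}$? This would give $N\rho(\B^N_{\rm hom})^2=\log N+O(1)$.
\end{Ques}

\section{Case 2: Functions of degree at most $d$}\label{sec:deg}

Affine functions have radius $1$, so we assume $d\ge2$.

\begin{Theo}\label{T:deg}
For all $2\le d\le N$,
\[
\frac{\log2}{\sqrt{d(2N-d)+N}}\le\rho(\B^N_{\le d})\le\frac{\log2}{\sqrt{d(2N-d)}}\Big(1+\frac C{d^{2/3}}\Big).
\]
In particular $\sqrt{d(2N-d)}\,\rho(\B^N_{\le d})\to\log2$ as $d\to\infty$, uniformly in $N\ge d$.
\end{Theo}

On the torus, polynomials of degree about $\log N$ already produce the order of $K_N$ (see \cite[Theorem 1.2]{DGM}). On the cube the degree matters up to the very end: for $d\sim\tau N$ with $0<\tau\le1$, the theorem gives $\rho(\B^N_{\le d})/\rho(\B^N)\to1/\sqrt{\tau(2-\tau)}$.

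We first pass to nonnegative functions, as in the proof of Bohr's theorem through Carath\'eodory's inequality. Call $g\colon\{\pm1\}^N\to[0,\infty)$ a \emph{density} if $\E g=1$, and put
\begin{gather*}
M_g(\rho)=\sum_S|\widehat g(S)|\rho^{|S|},\qquad\Phi_g(s)=\sum_S\widehat g(S)^2s^{|S|},\\
\mu(g)=\E[g\Sigma],\qquad\text{where }\Sigma(x)=x_1+\dots+x_N .
\end{gather*}
For nonconstant $g$ let $r(g)$ be the positive solution of $M_g(r)=2$.

\begin{Lemm}\label{L:dens}
Let $f$ be a nonconstant function and $g$ a nonconstant density.
\begin{enumerate}
\item[(a)] If $\|f\|_\infty=1$ and $\E f\ge0$, then $\rho(f)=r\big(\frac{1-f}{1-\E f}\big)$. Conversely, $\rho(1-g/\|g\|_\infty)\le r(g)$.
\item[(b)] If $s>0$ and $\Phi_g(s)\le2$, then $r(g)\ge\sqrt{s(2^{1/N}-1)}$.
\item[(c)] If $\mu=\mu(g)>0$, then $r(g)\le\mu^{-1}(\log2+2N/\mu^2)$.
\end{enumerate}
\end{Lemm}

\begin{proof}
(a) If $f=1-\theta g$ with $0<\theta\le1$, then $\sum_S|\widehat f(S)|\rho^{|S|}=1+\theta(M_g(\rho)-2)$. Both claims follow, the second because $\|1-g/\|g\|_\infty\|_\infty\le1$.

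(b) By the Cauchy--Schwarz inequality, $M_g(\rho)^2\le\Phi_g(s)(1+\rho^2/s)^N$.

(c) Since $M_g(\rho)\ge1+\mu\rho$, we have $r(g)\le1/\mu$. This settles the case $\mu^2<4N$. Otherwise let $\rho=\mu^{-1}(\log2+N/\mu^2)$, so that $\rho\le1/\mu\le1/2$. Jensen's inequality and the bound $\log(1+y)\ge y-y^2$ for $|y|\le1/2$ give
\[
M_g(\rho)\ge\E\Big[g\prod_i(1+\rho x_i)\Big]\ge\exp(\mu\rho-N\rho^2)\ge2.\qedhere
\]
\end{proof}

The constant in Theorem \ref{T:deg} comes from the following Boolean counterpart of Fej\'er's bound for the first coefficient of a nonnegative trigonometric polynomial.

\begin{Theo}\label{T:level1}
Let $1\le d\le N$. Every nonnegative function $g$ on $\{\pm1\}^N$ of degree at most $d$ satisfies
\[
\sum_{i=1}^N\widehat g(\{i\})^2\le d\Big(2-\frac dN\Big)(\E g)^2 .
\]
\end{Theo}

The proof reduces the claim to a Bernstein-type inequality for weighted polynomials in one variable, which we treat by the usual method of that theory \cite{ST}. Conformal maps were used for other inequalities on the cube by Eskenazis and Ivanisvili \cite{EI}.

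\begin{proof}
We may assume $\E g=1$. Then $|\widehat g(\{i\})|\le1$, which settles the case $d=N$. Let $d<N$. For $a\in\R^N$ with $\sum_ja_j^2=N$ consider
\[
P(z)=\E\Big[g\prod_{j=1}^N(1+za_jx_j)\Big]=\sum_S\widehat g(S)a^Sz^{|S|}.
\]
This is a real polynomial of degree at most $d$, with $P(0)=1$ and $P'(0)=\sum_ja_j\widehat g(\{j\})$. Since $a$ is arbitrary, it suffices to show that $P'(0)\le\sqrt{d(2N-d)}$. For real $y$, the positivity of $g$ and the arithmetic-geometric mean inequality give
\begin{equation}\label{axis}
|P(iy)|\le\prod_j(1+a_j^2y^2)^{1/2}\le(1+y^2)^{N/2}.
\end{equation}

Put $\theta=d/(2N-d)\in(0,1)$ and $b=2\sqrt\theta/(1-\theta)$. The function
\[
F(w)=w^d\,P\Big(\frac b2\Big(\frac1w-w\Big)\Big)\Big(\frac{1-\theta}{1-\theta w^2}\Big)^N
\]
is holomorphic near the closed unit disc, because $\deg P\le d$. For $w=e^{i\omega}$ the argument of $P$ is $-ib\sin\omega$, and
\[
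|1-\theta w^2|^2=(1-\theta)^2(1+b^2\sin^2\omega).
\]
By \eqref{axis} and the maximum principle, $|F|\le1$ on the disc. Since $F$ is real on $[0,1]$ and $F(1)=1$, it follows that
\[
0\le F'(1)=d-bP'(0)+\frac{2\theta N}{1-\theta}.
\]
Therefore $P'(0)\le\big(d+\theta(2N-d)\big)/(2\sqrt\theta)=\sqrt{d(2N-d)}$.
\end{proof}

Restrictions preserve positivity and do not raise the degree. This lets the first level control all the others.

\begin{Coro}\label{C:stab}
Let $g$ be a density of degree at most $d$, where $1\le d\le N$, and put $\lambda=d(2-d/N)$. Then $\Phi_g(s)\le(1-s)^{-\lambda}$ for $0<s<1$.
\end{Coro}

\begin{proof}
Let $h=R_{1-s}g$. By Parseval's identity in the fixed variables,
\[
\E\,\widehat h(\emptyset)^2=\Phi_g(s),\qquad
\E\sum_i\widehat h(\{i\})^2=\sum_{S\neq\emptyset}|S|(1-s)s^{|S|-1}\widehat g(S)^2 .
\]
The last sum is $(1-s)\Phi_g'(s)$. So Theorem \ref{T:level1}, applied to each $h$, gives $(1-s)\Phi_g'(s)\le\lambda\Phi_g(s)$. Now integrate, using $\Phi_g(0)=1$.
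\end{proof}

\begin{proof}[Proof of Theorem \ref{T:deg}]
With $\lambda$ as above, let $s=1-2^{-1/\lambda}$. Since $1-e^{-u}\ge u/(1+u)$, we have $s\ge(\log2)/(\lambda+1)$. By Corollary \ref{C:stab}, every density of degree at most $d$ has $\Phi_g(s)\le2$. Multiplying $f$ by a nonzero constant does not change $\rho(f)$, so Lemma \ref{L:dens}(a) and (b) give
\[
\rho(\B^N_{\le d})^2\ge s(2^{1/N}-1)\ge\frac{(\log2)^2}{N(\lambda+1)} .
\]
This is the lower bound.

For the upper bound we use an approximate top eigenfunction of a Hamming ball, a test function familiar from coding theory \cite{FT}. The functions $w_j=\binom Nj^{-1/2}\sum_{|S|=j}x^S$ are orthonormal, and
\[
\Sigma\cdot w_j=\sqrt{(j+1)(N-j)}\,w_{j+1}+\sqrt{j(N-j+1)}\,w_{j-1}.
\]
Let $k=\lfloor d/2\rfloor$ and $l=1+\lfloor k^{1/3}\rfloor$, so that $2\le l\le k+1$. Put
\[
g=\Big(\sum_{j=1}^lv_jw_{k-l+j}\Big)^2,\qquad v_j=\sqrt{\frac2{l+1}}\,\sin\frac{\pi j}{l+1}.
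\]
We have $\sum_jv_j^2=1$ and $\sum_{j<l}v_jv_{j+1}=\cos\frac\pi{l+1}$. Hence $g$ is a density of degree at most $d$, and
\begin{align*}
\mu(g)&\ge2\sqrt{(k-l+2)(N-k+1)}\,\cos\frac\pi{l+1}\\
&\ge\sqrt{d(2N-d)}\,\sqrt{1-(k+1)^{-2/3}}\,\cos\frac\pi{l+1}.
\end{align*}
Each of the last two factors is at least $1/2$ and equals $1-O(d^{-2/3})$. In particular $N/\mu(g)^2\le16/d$. Lemma \ref{L:dens}(a) and (c) finish the proof.
\end{proof}

Since $\mu(g)^2\le N\sum_i\widehat g(\{i\})^2$, the same example shows that Theorem \ref{T:level1} is sharp up to a factor $1-O(d^{-2/3})$.

\section{Case 3: Functions of bounded bias}\label{sec:bias}

We come to the class $\B^N_\delta$, for which the answer involves the function $\varphi$ from \eqref{phi}.

\begin{Theo}\label{T:bias}
Let $2^{1-N}\le\delta\le1$ and $L=\log(2/\delta)$, and define $t\in(0,1]$ by $N\varphi(t)=L$. Then
\[
\frac{2^{1/N}-1}t\le\rho(\B^N_\delta)\le\frac{2^{1/N}-1}t\Big(1+C\,\frac{\log(2+L)}L\Big).
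\]
\end{Theo}

At $\delta=2^{1-N}$ the lower bound is an equality. Indeed, the extremal function for $\B^N$ in \cite[Theorem 2.1]{DMP}, which is $-1$ at one point and $1$ elsewhere, belongs to $\B^N_\delta$ for all $\delta\le2^{1-N}$.

If $L\to\infty$ and $L=o(N)$, the theorem reads
\[
\rho(\B^N_\delta)\sim\frac{\log2}{\sqrt{2N\log(2/\delta)}} .
\]
Thus $\sqrt{NL}\,\rho(\B^N_\delta)$ tends to $(\log2)/\sqrt2$ in this range, but to $(\log2)^{3/2}$ when $\delta=2^{1-N}$. No single constant makes the estimate of \cite[Theorem 5.1]{DMP} asymptotically exact.

The series in \eqref{phi} shows that $\varphi(u)$ and $\varphi(\sqrt u)$ are increasing and convex on $[0,1]$. We also use
\begin{equation}\label{phibounds}
u^2/2\le\varphi(u)\le\log(1+u^2)\le u^2,
\end{equation}
where the middle inequality follows from the concavity of the logarithm.

\subsection*{Lower bound}
In \cite{DMP} the lower bound is derived from hypercontractivity. We replace this by an explicit, weakened form of the strong small-set expansion theorem; see Kirshner and Samorodnitsky \cite{KS} and Yu \cite{Yu}. We include a proof by the standard entropy method of that subject.

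\begin{Prop}\label{P:sse}
Let $0\le t\le1$, and let $g$ be a density with $g\le e^{N\varphi(t)}$. Then $\Phi_g(s)\le(1+st^2)^N$ for $0\le s\le1$.
\end{Prop}

\begin{proof}
By continuity we may take $s<1$. The function
\[
\Phi_g(s)^{-1}g(x)g(y)\prod_i(1+sx_iy_i)
\]
is a probability density with respect to $\sigma\otimes\sigma$. Let $(X,Y)$ have the corresponding law $\nu$, which is symmetric. Taking logarithms and expectations, we get
\[
\log\Phi_g(s)=2\,\E\log g(X)+\sum_i\E\log(1+sX_iY_i)-D(\nu\|\sigma\otimes\sigma).
\]
Let $\nu_i$ be the conditional law of $(X_i,Y_i)$ given $(X_j,Y_j)_{j<i}$. Let $\nu_i'$ be the product of its two marginals, and let $\alpha_i,\beta_i$ be their means. By the chain rule,
\[
D(\nu\|\sigma\otimes\sigma)=\sum_i\E\big[\varphi(\alpha_i)+\varphi(\beta_i)+D(\nu_i\|\nu_i')\big].
\]
By Jensen's inequality,
\[
\int\log(1+sxy)\,d\nu_i-D(\nu_i\|\nu_i')\le\log\int(1+sxy)\,d\nu_i'=\log(1+s\alpha_i\beta_i).
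\]

Define $u\in[0,1]$ by $N\varphi(u)=\sum_i\E\varphi(\alpha_i)=\sum_i\E\varphi(\beta_i)$. The convexity of $\varphi(\sqrt{\cdot}\,)$ gives $\sum_i\E\alpha_i^2\le Nu^2$, and the same holds for the $\beta_i$. Hence $\sum_i\E[\alpha_i\beta_i]\le Nu^2$. Combining the three displays and using the concavity of the logarithm, we obtain
\[
\log\Phi_g(s)\le2\,\E\log g(X)-2N\varphi(u)+N\log(1+su^2).
\]
By hypothesis $\E\log g(X)\le N\varphi(t)$. If $\nu_X$ is the law of $X$, we also have
\[
\E\log g(X)\le D(\nu_X\|\sigma)\le N\varphi(u).
\]
The first inequality holds because $D(\nu_X\|g\sigma)\ge0$, and the second by the chain rule and the convexity of $\varphi$. Therefore
\[
\frac1N\log\Phi_g(s)\le\log(1+su^2)-2\big(\varphi(u)-\varphi(t)\big)_+ .
\]
The right side is nondecreasing on $[0,t]$. It is nonincreasing on $[t,1]$, since $\varphi'(u)\ge u$ and $s\le1$. So it is at most $\log(1+st^2)$.
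\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:bias}]
Let $f\in\B^N_\delta$ with $\|f\|_\infty=1$ and $\E f\ge0$. The density $g=(1-f)/(1-\E f)$ is at most $2/\delta=e^{N\varphi(t)}$. By \eqref{phibounds} we have $N\log(1+t^2)\ge L\ge\log2$, so $s=(2^{1/N}-1)/t^2$ is at most $1$. Proposition \ref{P:sse} gives $\Phi_g(s)\le2$. Now Lemma \ref{L:dens}(a) and (b) give $\rho(f)\ge(2^{1/N}-1)/t$.
\end{proof}

\subsection*{Upper bound}
As in \cite{DMP}, the examples are threshold functions. Thanks to Lemma \ref{L:dens}(c), we need only their mean and not their Fourier spectrum.

\begin{Lemm}\label{L:tail}
Let $0<t\le1$ and suppose that $L=N\varphi(t)\ge8$. With $\eps=2(\log L)/L$ we have $\sigma\big(\Sigma\ge(1-\eps)Nt\big)\ge e^{-L}$.
\end{Lemm}

\begin{proof}
Note that $\eps\le0.52$, and that $Nt\ge Nt^2\ge L$ by \eqref{phibounds}. The interval $[(1-\eps)Nt,(1-\eps/2)Nt]$ lies in $(0,N)$ and has length $\eps Nt/2\ge\log L\ge2$. So it contains at least $\eps Nt/8$ values $a$ of $\Sigma$. For each of them, convexity gives $N\varphi(a/N)\le(1-\eps/2)L=L-\log L$. The standard estimate $\sigma(\Sigma=a)\ge(2N)^{-1/2}e^{-N\varphi(a/N)}$ from \cite[Lemma 17.5.1]{CT} now yields
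\[
\sigma\big(\Sigma\ge(1-\eps)Nt\big)\ge\frac{\eps Nt}{8\sqrt{2N}}\,Le^{-L}\ge\frac{\sqrt L\,\log L}{4\sqrt2}\,e^{-L}\ge e^{-L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:bias}]
Suppose first that $L\ge8$, and let $E$ be the event in Lemma \ref{L:tail}. Then $\delta/2\le\sigma(E)\le1/2$, so $f=1-2\cdot1_E$ belongs to $\B^N_\delta$ and has $\E f\ge0$. The associated density $g=1_E/\sigma(E)$ has $\mu(g)\ge(1-\eps)Nt$, and hence $N/\mu(g)^2\le5/L$. By Lemma \ref{L:dens}(a) and (c),
\[
\rho(f)\le\frac{\log2+10/L}{(1-\eps)Nt}.
\]
This gives the claim, since $(\log2)/N\le2^{1/N}-1$.

If $L<8$, then $Nt\le4\sqrt N$ by \eqref{phibounds}, so it suffices to show that $\rho(\B^N_\delta)\le C/\sqrt N$. Let $n$ be the largest odd integer not exceeding $N$, and let $f=-\sign(x_1+\dots+x_n)$. Then $\E f=0$, and $\mu(1-f)=\E|x_1+\dots+x_n|\ge c\sqrt N$ by Khinchin's inequality. Lemma \ref{L:dens} applies again.
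\end{proof}

\subsection*{Threshold functions}
For $0\le\alpha<N$ let $\psi_{N,\alpha}=\sign(\Sigma-\alpha)$, with $\sign0=1$. In \cite[Section 5]{DMP} its radius is shown to be of order $1/(\alpha+\sqrt N)$, and the exact asymptotics is found for $\alpha=0$. We can now settle the opposite regime.

\begin{Coro}\label{C:thr}
If $\alpha<N$ and $\alpha/\sqrt N\to\infty$, then $\alpha\,\rho(\psi_{N,\alpha})\to\log2$.
\end{Coro}

\begin{proof}
Let $E=\{\Sigma\ge\alpha\}$, so that $-\psi_{N,\alpha}=1-2\cdot1_E$. Since $\mu(1_E/\sigma(E))\ge\alpha$, Lemma \ref{L:dens} gives $\alpha\rho(\psi_{N,\alpha})\le\log2+2N/\alpha^2$.

For the converse fix $\theta>1$ and let $t=\min(1,\theta\alpha/N)$. Then $N\varphi(t)\to\infty$ by \eqref{phibounds}. Eventually $\sigma(E)\ge e^{-N\varphi(t)}$: this is trivial if $t=1$, and follows from Lemma \ref{L:tail} otherwise. So $\psi_{N,\alpha}\in\B^N_\delta$ with $\delta=2e^{-N\varphi(t)}$, and Theorem \ref{T:bias} gives
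\[
\rho(\psi_{N,\alpha})\ge\frac{\log2}{Nt}\ge\frac{\log2}{\theta\alpha}.
\]
Letting $\theta\to1$ completes the proof.
\end{proof}

\end{document}
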